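\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{question}{Question}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\WD}{\mathrm{WDmId}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title{A saturated weak diamond ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of $\omega_1$ is called \emph{small} if the weak diamond principle of Devlin and Shelah fails on it. Under $\CH$ the small sets form a normal ideal, the \emph{weak diamond ideal}. We prove that, relative to an almost-huge cardinal with Mahlo target, it is consistent with $\GCH$ that this ideal is saturated. This settles negatively Shelah's problem of proving that the weak diamond ideal is never saturated. In our model, $\omega_1$ splits into a set on which the nonstationary ideal is saturated and a set on which the weak diamond fails. Under $\GCH$, no other successor cardinal can have a saturated weak diamond ideal. The proof lifts an almost-huge embedding through a countable support iteration by forcing with a c.c.c.\ suborder of the image of the iteration.
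\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ on $\omega_1$ is said to be \emph{saturated} if $\mathcal P(\omega_1)/I$ has the $\omega_2$-chain condition. Martin's Maximum implies that the nonstationary ideal $\NS$ is saturated \cite{FMS1}, and under $\mathrm{MA}_{\omega_1}$ the quotient by a saturated ideal is rigid \cite{Woodin,Larson}. Cody and Eskew \cite{CE} investigated how much of this picture survives under $\GCH$. They built models of $\GCH$ with a rigid saturated ideal on the successor of a given uncountable regular cardinal, and Eskew \cite{EskewRigid} then did the same for $\omega_1$.

These ideals are read off from the forcing that builds the model. A harder question is whether $\GCH$ allows a \emph{canonical} ideal on $\omega_1$ to be saturated. For $\NS$ this is a well-known open problem; see \cite[Problem 2]{GS} and \cite[Question 2.19]{Sh666}. Woodin \cite[Theorem 3.17]{Woodin} showed that the answer for $\NS$ is negative if there is a measurable cardinal. On the other hand, by work of Shelah and of Woodin, $\GCH$ is consistent with the saturation of $\NS\rest S=\{A: A\cap S\in\NS\}$ for some stationary $S$; see \cite[Chapter XVI]{PIF}, \cite{Foreman} and \cite{EskewLocal}.

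Under $\CH$ there is a second canonical normal ideal on $\omega_1$. A set $A\subseteq\omega_1$ is \emph{small} if there is $F:2^{<\omega_1}\to2$ such that for every $c:\omega_1\to2$ there is $t:\omega_1\to2$ for which
\[\{\delta\in A: F(t\rest\delta)=c(\delta)\}\]
is nonstationary. Devlin and Shelah \cite{DS} proved that if $2^{\aleph_0}<2^{\aleph_1}$, then the small sets form a proper normal ideal, the \emph{weak diamond ideal} $\WD$. In the opening section of \cite{Sh638}, Shelah proposes two strengthenings of this theorem and goes on to prove a local form of their disjunction. The first of them is that the weak diamond ideal is not saturated. He gives two reasons for wanting it: it bears on the saturation of $\NS$ under $\CH$, and it is useful in non-structure theorems of model theory such as those of \cite{Sh576}. Indeed, a normal extension of a saturated normal ideal is saturated, so this strengthening would refute the saturation of $\NS$ under $\CH$. We show that it cannot be proved, even from $\GCH$.

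\begin{theorem}\label{thm_wd}
If it is consistent that there is an almost-huge cardinal with Mahlo target, then it is consistent that $\GCH$ holds and $\WD$ is saturated.
\end{theorem}

Every huge cardinal is almost-huge with Mahlo target. Theorem \ref{thm_wd} is a consequence of the following stronger result.

\begin{theorem}\label{thm_main}
Suppose $\GCH$ holds and $\kappa$ is almost-huge with Mahlo target. Then there is a set forcing extension in which $\kappa=\omega_1$, $\GCH$ holds, and there are a stationary set $S\subseteq\omega_1$ and a function $F:2^{<\omega_1}\to\omega_1$ such that:
\begin{enumerate}
\item $\NS\rest S$ is saturated;
\item for every $c:\omega_1\to\omega_1$ there is $t:\omega_1\to2$ such that $F(t\rest\delta)=c(\delta)$ for all limit ordinals $\delta\notin S$.
\end{enumerate}
\end{theorem}

We do not decide whether $\NS$ itself can be saturated under $\CH$. Theorem \ref{thm_main} says that it can be, modulo a small set. Sufficiently large measurable cardinals survive our forcing, so Woodin's theorem has no analogue for $\WD$. We note in Section \ref{sec_questions} that under $\GCH$, $\omega_1$ is the only successor cardinal whose weak diamond ideal can be saturated.

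Each half of Theorem \ref{thm_main} is known separately. One obtains (1) by shooting clubs through sets that contain $\omega_1\setminus S$, and this iteration is complete off $S$. Shelah \cite{Sh64} showed how to destroy the weak diamond off $S$ by an iteration that is complete on $S$. Thus each construction relies on leaving alone the set on which the other one works. In the proofs of (1) from an almost-huge embedding $j$, completeness off $S$ is what allows a generic filter for the image $j(\bP)$ of the iteration to be built by diagonalization. That argument is not available when the two iterations are combined.

Instead we \emph{force} a generic filter for $j(\bP)$, using a c.c.c.\ suborder $\bR$ of $j(\bP)$. At each of stationarily many levels $\alpha$, the conditions of $\bR$ are required to be generic for the part of $\bR$ below $\alpha$, over a model that contains all ground model subsets of $V_\alpha$. The ideal is defined from $\bR$ and $\bP$ is defined from the ideal, so all three are built in one recursion. The genericity requirement is suggested by the layered ideals of \cite{FMS2}. The fusion that produces our conditions is patterned on Shelah's proof that $\alpha$-properness is preserved by countable support iterations \cite[Chapter V]{PIF}, and the use of master conditions to keep a club shooting iteration distributive comes from \cite{JMMP}.

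The iteration is defined in Section \ref{sec_iteration}. The main lemma is proved in Section \ref{sec_extension}, and the two theorems in Section \ref{sec_saturation}.

\section{Preliminaries}

We regard a condition in a countable support iteration $\langle\bP_\xi,\dot\bU_\xi\rangle$ as a sequence of names which is trivial off a countable support, so that $\bP_\xi\subseteq\bP_\eta$ for $\xi<\eta$. We put $r\le s$ when $r\rest\xi\Vdash r(\xi)\le s(\xi)$ for all $\xi$. Our iterands will be separative, and then so is the iteration. In particular:
\begin{itemize}
\item[$(\dagger)$] If $\eta$ is a limit ordinal, $\Gamma\subseteq\bP_\eta$ is generic, $s\in\bP_\eta$, and $s\rest\xi\in\Gamma$ for all $\xi<\eta$, then $s\in\Gamma$.
\end{itemize}
Indeed, a condition which forces the hypothesis is below every $s\rest\xi$, and so is below $s$.

\begin{fact}[See {\cite[Theorem 24.11]{Kanamori}} and {\cite[Section 3]{EskewRigid}}]\label{fact_tower}
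If $\kappa$ is almost-huge with target $\lambda$, then there is a tower of measures $\mathcal U\subseteq V_\lambda$ generating an embedding $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)=\lambda$, $M^{<\lambda}\subseteq M$, and $j(\lambda)=\sup j[\lambda]<\lambda^+$. For inaccessible $\lambda$, being such a tower is a first-order property of $(V_\lambda,\in,\mathcal U)$.
\end{fact}

Fix $\kappa$ as in Theorem \ref{thm_main}, let $\lambda$ be its least Mahlo target, and let $j:V\to M$ be as in Fact \ref{fact_tower}. The Mahlo cardinals are nonstationary in $\lambda$, since a Mahlo $\alpha>\kappa$ with $(V_\alpha,\in,\mathcal U\cap V_\alpha)\prec(V_\lambda,\in,\mathcal U)$ would be a smaller Mahlo target. Let $S$ be the set of Mahlo cardinals below $\kappa$. Since $V_\lambda\subseteq M$, the set $j(S)$ consists of the Mahlo cardinals below $\lambda$. So \emph{$\kappa\in j(S)$, and $j(S)$ is nonstationary in $V$.}

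We will turn $\kappa$ into $\omega_1$ with a universal collapse in the tradition of Kunen \cite{Kunen}, using Laver's termspace forcing for absorption. For inaccessible $\eta$, let $\bC_\eta$ consist of the partial functions $a$ on pairs $(\nu,\gamma)$, with $\nu$ regular and $\nu\le\gamma<\eta$, such that $a(\nu,\gamma)\in\Col(\omega,\gamma)$, only finitely many $\nu$ occur, and each $\nu$ occurs with fewer than $\nu$ many $\gamma$. The order is coordinatewise. By the $\Delta$-system lemma, $\bC_\eta$ is a finite support product of $\eta$-Knaster posets. So it is $\eta$-c.c., and it forces $\eta=\omega_1$ and $\CH$. If $\alpha<\eta$ is inaccessible, then $\bC_\alpha=\bC_\eta\cap V_\alpha$ is a factor of $\bC_\eta$.

Throughout, $h\subseteq\bC_\lambda$ is generic over $V$, $h_\alpha=h\cap\bC_\alpha$, and $g=h_\kappa$. Since $j(\bC_\kappa)=\bC_\lambda$, the embedding lifts to
\[j:V[g]\to N:=M[h].\]
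By the $\lambda$-c.c., $N$ is closed under countable sequences in $V[h]$.

\begin{lemma}\label{lem_absorb}
Suppose $\langle\bP_\xi,\dot\bU_\xi:\xi<\lambda\rangle$ is a $\bC_\kappa$-name for a countable support iteration with limit $\bP_\lambda$, and the names for $\bP_\xi$ and $\dot\bU_\xi$ lie in $V_\alpha$ whenever $\alpha>\kappa,\xi$ is inaccessible. Then there is a complete embedding of $\bC_\kappa*\bP_\lambda$ into the completion of $\bC_\lambda$, under which $h$ induces a generic filter $g*G$ with the following properties.
\begin{enumerate}
\item The definition of $G_\xi=G\cap\bP_\xi$ from $h$ depends only on the iteration up to $\xi$.
\item If $\alpha\in(\kappa,\lambda)$ is inaccessible, then $G_\alpha$ is determined by $h_\alpha$, and for $\xi<\alpha$ the filter $G_\xi$ has a $\bC_\alpha$-name in $V_\alpha$.
\item For such $\alpha$, $\bC_\alpha/(g*G_\alpha)\subseteq\bC_\lambda/(g*G)$.
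\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bS_\xi$ be the termspace forcing of $\bC_\kappa*\bP_\xi$-names for conditions in $\dot\bU_\xi$. Let $\xi'$ be the least cardinal that is at least $\kappa$ and $|\bS_\xi|$ and is greater than $\eta'$ for all $\eta<\xi$. For inaccessible $\alpha>\kappa$ we have $\xi<\alpha$ iff $\xi'<\alpha$. Fix a complete embedding of $\bS_\xi$ into the completion of $\Col(\omega,\xi')$. Then $g$ and the coordinates $(\kappa,\xi')$ of $h$ yield a generic filter for $\bC_\kappa\times\prod_\xi\bS_\xi$, where the product has supports of size ${<}\kappa$.

Since $\bC_\kappa$ is $\kappa$-c.c.\ and forces $\kappa=\omega_1$, the elements of this product represent a dense subset of $\bC_\kappa*\bP_\lambda$. The identity map is a projection onto this dense set. For if $(b',d')\le(b,d)$ in the iteration, we may replace each $d'(\xi)$ by a name which equals $d'(\xi)$ when $(b',d'\rest\xi)$ is in the generic filter and equals $d(\xi)$ otherwise. This gives the embedding, and (1) and (2) are clear.

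For (3), let $a\in\bC_\alpha/(g*G_\alpha)$ and $(b,d)\in g*G$. Some extension of $a$ in $\bC_\alpha$ forces $(b,d\rest\alpha)$ into the induced filter. Extend it further on the coordinates $(\kappa,\xi')$, for $\xi\in\supp(d)\setminus\alpha$, so as to put $d(\xi)$ into the generic filter for $\bS_\xi$. The result forces $(b,d)$ into the induced filter.
\end{proof}

Next we define $F$ and the iterands. For a countable limit ordinal $\delta$, a \emph{$\delta$-scheme} is a family $\langle t_e:e\in2^{<\omega}\rangle$ of binary sequences of length ${<}\delta$ such that $t_{e^\frown0}$ and $t_{e^\frown1}$ are incompatible extensions of $t_e$, and each \emph{branch} $\bigcup_nt_{x\rest n}$, for $x\in2^\omega$, has length $\delta$. In $V[g]$ there are $\omega_1$ schemes, each with $\omega_1$ branches. So by the construction of a Bernstein set, we may fix in $V[g]$ a function $F:2^{<\kappa}\to\kappa$ which \emph{takes every value on the branches of every scheme}.

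\begin{definition}
In an extension of $V[g]$, let $A\subseteq\kappa$, let $c:\kappa\to\kappa$, and let $\Omega\ge2$ be an ordinal. The poset $\bU(A,c,\Omega)$ consists of the pairs $u=(t,s)\in V[g]$ such that for some $\ell(u)<\kappa$ we have $t:\ell(u)\to2$ and $s:\ell(u)\to\Omega$, and for every limit ordinal $\delta\le\ell(u)$:
\begin{enumerate}
\item[(U1)] if $\delta\notin S$, then $F(t\rest\delta)=c(\delta)$;
\item[(U2)] if $\delta\in S\cap A$, then $s\rest\delta$ is eventually $0$.
\end{enumerate}
The order is end-extension.
\end{definition}

Any pair of values may be appended to a condition. In particular the poset is separative.

\begin{lemma}\label{lem_iterand}
In an extension of $V[g]$ with no new countable sequences of ordinals, every condition in $\bU(A,c,\Omega)$ has extensions of every greater countable length.
\end{lemma}

\begin{proof}
Extend $s$ by zeros. For $t$, we argue by induction on the required length $\delta$, and only limit $\delta$ needs attention. By the induction hypothesis there is a $\delta$-scheme of extensions of $t$ that satisfy (U1). Take a branch on which $F$ has the value $c(\delta)$.
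\end{proof}

So the generic object is a pair $(t,s)$ of length $\kappa$, and $s$ is onto $\Omega$. If $\kappa$ is preserved, then the limit points of $\{\varepsilon:s(\varepsilon)\ne0\}$ form a club disjoint from $S\cap A$.

\section{The iteration}\label{sec_iteration}

Let $H=j(V_\lambda)$. It has size $\lambda$ and is closed under ${<}\lambda$-sequences. In $V$, fix a continuous increasing chain $\langle H_\alpha:\alpha<\lambda\rangle$ of elementary submodels of $H$, each of size ${<}\lambda$, with union $H$, such that $\lambda\in H_0$ and $\langle H_\beta:\beta\le\alpha\rangle\in H_{\alpha+1}$. Fix a club $E\subseteq\lambda\setminus(\kappa+1)$, disjoint from $j(S)$, such that for all $\alpha\in E$,
\[H_\alpha\cap V_\lambda=V_\alpha,\qquad H_\alpha\cap\Ord\subseteq\sup j[\alpha],\qquad j\rest V_\beta\in H_\alpha\text{ for all }\beta<\alpha.\]
Let $L$ be the set of inaccessible members of $E$. It is stationary, since $\lambda$ is Mahlo. For $\gamma<\lambda$, let $\gamma^*$ be the least member of $L$ strictly above $\gamma$.

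In $V[h]$, let $Y=H[h]$, and let $Y_\alpha=H_\alpha[h]$ for $\alpha\in L$. Since $\bC_\lambda$ is $\lambda$-c.c.\ and $\bC_\lambda\cap H_\alpha=\bC_\alpha$, we have $Y_\alpha\prec Y$ and $Y_\alpha\cap H=H_\alpha$. The models $Y_\alpha$ are countable, and they form an $\in$-chain with union $Y$ which is continuous at those members of $L$ that are limits of $L$. The transitive collapse $\bar Y_\alpha$ of $Y_\alpha$ is the extension by $h_\alpha$ of the transitive collapse of $H_\alpha$. In particular $\bar Y_\alpha\in V[h_\alpha]$.

Call a set $D\subseteq Y_\alpha$ \emph{$\alpha$-local} if its image in $\bar Y_\alpha$ belongs to $V[h_\alpha]$. In $V[h]$ there are only countably many $\alpha$-local sets. Their collection is definable in $Y$ from $H_\alpha$, $h$ and $\lambda$, so it is an element and a subset of $Y_{\alpha^*}$.

We now define an iteration $\langle\bP_\gamma,\dot\bU_\gamma:\gamma<\lambda\rangle$ as in Lemma \ref{lem_absorb}, together with names for sets $T_\gamma\in V[h]$, by recursion on $\gamma$ in $V$. Suppose $\bP_\gamma$ has been defined. By Lemma \ref{lem_absorb}(1), so has $G_\gamma\in V[h]$. We write $\bQ_\zeta$, for $\zeta\le j(\gamma)$, for the stages of the iteration $j(\bP_\gamma)\in N$. Genericity and forcing for $\bQ_\zeta$ are always over $N$.

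\begin{definition}\label{def_good}
For $\alpha\in L$ with $\alpha\le\gamma$, let $\bR_\alpha=\bigcup_{\beta<\alpha}T_\beta$, ordered as in $\bQ_{j(\gamma)}$. An \emph{$\alpha$-task} is an $\alpha$-local dense subset of $\bR_\alpha$. A generic filter $\Gamma\subseteq\bQ_\zeta$ is \emph{$\gamma$-good} if:
\begin{enumerate}
\item[(G1)] $j(d)\rest\zeta\in\Gamma$ for all $d\in G_\gamma$;
\item[(G2)] for every $\alpha\in L$ with $\alpha\le\gamma$ and every $\alpha$-task $D$, there is $q\in D$ with $q\rest\zeta\in\Gamma$.
\end{enumerate}
Let $T_\gamma$ be the set of $q\in\bQ_{j(\gamma)}\cap Y_{\gamma^*}$ which force that the generic filter is $\gamma$-good.
\end{definition}

The set $j[G_\gamma]$ and the family of tasks in (G2) are countable, and therefore belong to $N$. So goodness is expressible in the forcing language of $N$. Observe that $T_0$ consists of the trivial condition, so all tasks are nonempty. If $\Gamma$ is $\gamma$-good and $\beta\le\gamma$, then every initial segment of $\Gamma$ is $\beta$-good. Hence if $q\in T_\gamma$, then each $q\rest\zeta$ forces $\gamma$-goodness for $\bQ_\zeta$. Finally, a condition $q\in Y_\alpha$ has support contained in $Y_\alpha$, and so $q\rest\zeta\in Y_\alpha$ for \emph{every} $\zeta$.

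\begin{lemma}\label{lem_local}
\begin{enumerate}
\item The model $Y_{\gamma^*}$ contains $\bQ_{j(\gamma)}$, the set $j[G_\gamma]$, and the family of tasks in \textup{(G2)}.
\item For $\alpha\in L$, the set $\{(\beta,q):\beta<\alpha,\ q\in T_\beta\}$ is $\alpha$-local.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tasks in (G2) involve $T_\beta$ only when $\beta^*\le\gamma$. So the recursion which defines them can be carried out in $Y$ from the following parameters: $h$, $L\cap(\gamma+1)$, $\langle H_\beta:\beta\le\gamma\rangle$, the names for $\bP_\gamma$ and $G_\gamma$, and $j\rest V_\eta$ for a large enough $\eta<\gamma^*$. These all lie in $Y_{\gamma^*}$, and they also define $\bQ_{j(\gamma)}$ and $j[G_\gamma]$.

(2) The definitions in (1) are uniform in $h$. So we may choose in $V$, for each $\beta<\alpha$, a name in $H_{\beta^*}\subseteq H_\alpha$ for the three objects in (1) at stage $\beta$. The model $Y_{\beta^*}$ is either $Y_\alpha$ or the element $H_{\beta^*}[h]$ of $Y_\alpha$. By elementarity, the image of $T_\beta$ in $\bar Y_\alpha$ is computed from $h_\alpha$ and the collapses of these names, uniformly in $\beta$.
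\end{proof}

We will use Lemma \ref{lem_local} in two ways. First, an extension of a member of $T_\gamma$ inside $\bQ_{j(\gamma)}\cap Y_{\gamma^*}$ is again in $T_\gamma$. By elementarity, such an extension can be found with any property that is achievable in $\bQ_{j(\gamma)}$ and is expressed using parameters from $Y_{\gamma^*}$. Second, a subset of $\bR_\alpha$ is $\alpha$-local if it is defined from $\alpha$-local sets, the sets $T_\beta$ for $\beta<\alpha$, the orders and forcing relations of the $\bQ_{j(\beta)}$, and a restriction map $q\mapsto q\rest\zeta$. Here $\zeta$ need not belong to $Y_\alpha$, since in $\bar Y_\alpha$ the map becomes restriction to the order type of $Y_\alpha\cap\zeta$.

A \emph{candidate} is a triple $(\alpha,\beta,\dot A)$ such that $\alpha\in L$, $\beta<\alpha$, and $\dot A\in V_\alpha$ is a $\bC_\kappa*\bP_\beta$-name for a subset of $\kappa$. We may view $j(\dot A)$ as a $\bQ_{j(\beta)}$-name in $N$. Consider the following statement about $V[h]$:
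\begin{equation}\label{eq_positive}
\text{there is }q\in\bR_\alpha\text{ such that }q\rest j(\beta)\Vdash\kappa\in j(\dot A).
\end{equation}
In $V[g][G_\alpha]$, call the candidate \emph{null} if no condition in $\bC_\alpha/(g*G_\alpha)$ forces \eqref{eq_positive}, where forcing refers to $\bC_\lambda$ over $V$. The computation in Lemma \ref{lem_local}(2) shows that the truth of \eqref{eq_positive} depends only on $h_\alpha$. So \emph{if the candidate is null, then \eqref{eq_positive} is false in $V[h]$}.

We can now finish the recursion. At stage $\gamma$, a bookkeeping function provides a nice $\bC_\kappa*\bP_\gamma$-name for a function $c_\gamma:\kappa\to\kappa$, and possibly a candidate $(\alpha,\beta,\dot A)$ with $\alpha\le\gamma$. Let $A_\gamma$ be the value of $\dot A$ if there is such a candidate and it is null, and let $A_\gamma=\emptyset$ otherwise. Let $\dot\bU_\gamma$ name
\[\bU(A_\gamma,c_\gamma,\gamma+2).\]
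By induction, the names satisfy the size requirement of Lemma \ref{lem_absorb}. We arrange the bookkeeping so that every candidate is used at some stage, and so is every nice $\bC_\kappa*\bP_\beta$-name for a function from $\kappa$ to $\kappa$, for every $\beta<\lambda$.

\section{Constructing good conditions}\label{sec_extension}

This section is devoted to the following lemma. We write $\dot\Gamma$ for the canonical name of the generic filter.

\begin{lemma}\label{lem_main}
The following hold for every $\gamma<\lambda$.
\begin{enumerate}
\item[(a)] Suppose $\zeta\le\zeta'\le j(\gamma)$, $q\in\bQ_\zeta$, and $\dot p\in N$ is a $\bQ_\zeta$-name. Suppose $q$ forces that $\dot\Gamma$ is $\gamma$-good, that $\dot p\in\bigcup_{\beta\le\gamma}T_\beta$, and that $\dot p\rest\zeta\in\dot\Gamma$. Then there is $r\in\bQ_{\zeta'}$ with $r\rest\zeta=q$ which forces that $\dot\Gamma$ is $\gamma$-good and $\dot p\rest\zeta'\in\dot\Gamma$.
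\item[(b)] $\bP_\gamma$ adds no countable sequences of ordinals over $V[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\gamma$, for all generic $h$ at once. Assume that (a) and (b) hold below $\gamma$. We begin with two consequences of (a).

\begin{claim}\label{claim_amalgam}
Suppose $\beta\le\beta'$, \textup{(a)} holds for $\beta'$, and $p\in T_\beta$. Then $p$ has an extension $r\in T_{\beta'}$. If $q\in T_{\beta'}$ and $q\rest\zeta\le p\rest\zeta$, then we may arrange that $r\rest\zeta\le q\rest\zeta$.
\end{claim}

\begin{proof}
For the second statement we may assume $\zeta\le j(\beta')$. Raising $\zeta$ to the least ordinal of $Y_{(\beta')^*}$ that is at least $\zeta$ changes neither $p\rest\zeta$ nor $q\rest\zeta$, so we may also assume $\zeta\in Y_{(\beta')^*}$. Since $q\rest\zeta$ forces $\beta'$-goodness, (a) gives a condition in $\bQ_{j(\beta')}$ below both $p$ and $q\rest\zeta$ which forces $\beta'$-goodness. By elementarity there is one in $Y_{(\beta')^*}$. For the first statement, argue in the same way with $\zeta=0$. The trivial filter is $\beta'$-good because tasks are nonempty.
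\end{proof}

\begin{claim}\label{claim_meet}
Suppose $\Gamma\subseteq\bQ_\zeta$ is $\gamma$-good, $\alpha\in L$, $\alpha\le\gamma$, and $D$ is an $\alpha$-task. If $p\in\bR_\alpha$ and $p\rest\zeta\in\Gamma$, then there is $p'\le p$ in $D$ with $p'\rest\zeta\in\Gamma$.
\end{claim}

\begin{proof}
Let $D'$ be the set of $q\in\bR_\alpha$ such that either $q\rest\zeta$ and $p\rest\zeta$ are incompatible in $\bQ_\zeta$, or $q\rest\zeta\le p'\rest\zeta$ for some $p'\le p$ in $D$. This set is $\alpha$-local. It suffices to show that it is dense in $\bR_\alpha$, since (G2) then gives $q\in D'$ with $q\rest\zeta\in\Gamma$, and this $q$ must be of the second kind.

Let $q\in\bR_\alpha$. By Claim \ref{claim_amalgam}, we may extend $q$ so that $q\in T_\beta$ for some $\beta<\alpha$ with $p\in\bigcup_{\eta\le\beta}T_\eta$. If $q\rest\zeta$ is incompatible with $p\rest\zeta$, we are done. Otherwise we may extend $q$ inside $T_\beta$ so that $q\rest\zeta\le p\rest\zeta$. By Claim \ref{claim_amalgam}, there is $r\le p$ in $T_\beta$ with $r\rest\zeta\le q\rest\zeta$. Choose $p'\le r$ in $D$, and then $p''\le p'$ in $T_{\beta'}$ for some $\beta'\in[\beta,\alpha)$. Since $p''\rest\zeta\le q\rest\zeta$, one more application of Claim \ref{claim_amalgam} gives $q'\le q$ in $T_{\beta'}$ with $q'\rest\zeta\le p''\rest\zeta\le p'\rest\zeta$. So $q'\in D'$.
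\end{proof}

Say that $p$ \emph{settles} an $\alpha$-task $D$ if either $p\in D$, or $p\in T_\beta$ for some $\beta\ge\alpha$. In both cases, a generic filter for $\bQ_{\zeta'}$ which contains $p\rest\zeta'$ satisfies (G2) for $D$. By Claim \ref{claim_meet} we have:
\begin{itemize}
\item[$(*)$] Suppose $\Gamma\subseteq\bQ_\zeta$ is $\gamma$-good, $p\in T_\beta$, $p\rest\zeta\in\Gamma$, and $D$ is an $\alpha$-task with $\alpha\le\gamma$. Then there is $p'\le p$ in $T_\beta\cup\bR_\alpha$ which settles $D$ and has $p'\rest\zeta\in\Gamma$.
\end{itemize}

We now prove (a) for $\gamma$ by induction on $\zeta'$, for all $\zeta$, $q$ and $\dot p$. We may assume $\zeta<\zeta'$.

\medskip
\noindent\emph{Limit stages.}
The possible values of $\dot p$, and the conditions mentioned in (G1) and (G2), all have supports contained in the countable set $Y_{\gamma^*}$. So if $Y_{\gamma^*}\cap\zeta'$ is bounded in $\zeta'$, then the condition given by the induction hypothesis at a large enough earlier stage works for $\zeta'$. Otherwise, choose an increasing sequence $\zeta=\zeta_0<\zeta_1<\cdots$ cofinal in $\zeta'$, and list the tasks of (G2) as $D_0,D_1,\dots$.

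Let $q_0=q$ and $\dot p_0=\dot p$. Suppose that $\zeta_n$, $q_n$ and $\dot p_n$ satisfy the hypotheses of (a). By $(*)$, there is a $\bQ_{\zeta_n}$-name $\dot p_{n+1}$ which $q_n$ forces to be an extension of $\dot p_n$ in $\bigcup_{\beta\le\gamma}T_\beta$ that settles $D_n$ and satisfies $\dot p_{n+1}\rest\zeta_n\in\dot\Gamma$. (If there are no tasks, let $\dot p_{n+1}=\dot p_n$.) By the induction hypothesis, there is $q_{n+1}\in\bQ_{\zeta_{n+1}}$ with $q_{n+1}\rest\zeta_n=q_n$ which forces $\gamma$-goodness and $\dot p_{n+1}\rest\zeta_{n+1}\in\dot\Gamma$.

The sequence of the $q_n$ is in $N$, so $r=\bigcup_nq_n$ is a condition in $\bQ_{\zeta'}$. Suppose $\Gamma\subseteq\bQ_{\zeta'}$ is generic and contains $r$, and let $p_n$ be the value of $\dot p_n$. For $m\ge n$ we have $p_m\le p_n$ and $p_m\rest\zeta_m\in\Gamma$. So $p_n\rest\zeta'\in\Gamma$ by $(\dagger)$. This gives $p_0\rest\zeta'\in\Gamma$ and (G2). Each $\Gamma\cap\bQ_{\zeta_n}$ satisfies (G1), so $\Gamma$ does too, by $(\dagger)$.

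\medskip
\noindent\emph{Successor stages.}
Let $\zeta'=\rho+1$. By the induction hypothesis we may assume $\zeta=\rho$. Let $\Gamma\subseteq\bQ_\rho$ be generic with $q\in\Gamma$, and let $p\in T_\beta$, where $\beta\le\gamma$, be the value of $\dot p$. Let $\bU\in N[\Gamma]$ be the iterand at coordinate $\rho$. It suffices to find $u\in\bU$ such that every generic $\Gamma'\subseteq\bQ_{\rho+1}$ which extends $\Gamma$ and contains $u$ at coordinate $\rho$ is $\gamma$-good and contains $p\rest(\rho+1)$. For then we can let $r$ be $q$ followed by a name for $u$.

Let $\sigma=\sup(L\cap(\gamma+1))$, and let $X$ be the set of ordinals that belong to $Y_\alpha$ for some $\alpha\in L\cap(\gamma+1)$. Then $X\subseteq j(\sigma)$, and $X$ contains the support of every member of every task in (G2). If $\beta<\sigma$, then $X$ also contains the support of $p$. So the following three cases are exhaustive.

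\smallskip
\emph{Case 1: $\beta\ge\sigma$ and $\rho<j(\beta)$.} Let $u$ be the value of $p(\rho)$. Then $\Gamma'$ contains $p\rest(\rho+1)$, so it is $\beta$-good. The tasks for $\beta$ and for $\gamma$ are the same, and $j(d)\rest(\rho+1)=j(d\rest\beta)\rest(\rho+1)$ for $d\in G_\gamma$. So $\Gamma'$ is $\gamma$-good.

\smallskip
\emph{Case 2: $\rho\notin X\cup\supp(p)$.} Whatever $u$ is, $\Gamma'$ contains $p\rest(\rho+1)$ and inherits (G2) from $\Gamma$. For $d\in G_\gamma$ we have $\supp(j(d))=j[\supp(d)]$. So if $\rho$ is not in the range of $j$, then (G1) is inherited too, and $u$ can be trivial.

Suppose $\rho=j(\xi)$, so that $\xi<\gamma$. By (G1), $j$ lifts to $j:V[g][G_\xi]\to N[\Gamma]$, and $\bU=j(\bU_\xi)$. We check that $\kappa\notin j(A_\xi)$. If $A_\xi\ne\emptyset$, then it comes from a null candidate $(\alpha,\beta_0,\dot A)$ with $\alpha\le\xi$. The set of $q'\in\bR_\alpha$ such that $q'\rest j(\beta_0)$ decides whether $\kappa\in j(\dot A)$ is $\alpha$-local, and it is dense by Claim \ref{claim_amalgam} and elementarity. All of its members decide the statement negatively, since \eqref{eq_positive} is false. As $j(\beta_0)\le\rho$, (G2) gives $\kappa\notin j(A_\xi)$.

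Let $u_\xi$ be the generic object added by $G_{\xi+1}$ at coordinate $\xi$. By (b) for $\xi$ and Lemma \ref{lem_iterand}, it has length $\kappa$. Let
\[u=\bigcup_{\delta<\kappa}j(u_\xi\rest\delta),\]
where restriction and union are taken in both components. This is a pair of countable sequences in $V[h]$, so it lies in $N$. Its proper initial segments are conditions in $\bU$. Since $\kappa\in j(S)\setminus j(A_\xi)$, neither (U1) nor (U2) makes a demand at $\kappa$, so $u\in\bU$. It extends the value of $j(d)(\rho)$ for every $d\in G_\gamma$, which gives (G1).

\smallskip
\emph{Case 3: $\beta<\sigma$ and $\rho\in X$.} Here $\sigma\in E$, so $\sigma\notin j(S)$. Also $\rho<j(\beta')$ for some $\beta'<\sigma\le\gamma$. By (b) for $\beta'$ and elementarity, $\bQ_\rho$ adds no countable sequences of ordinals over $N$, and Lemma \ref{lem_iterand} applies to the iterand at $\rho$.

Suppose $\alpha\in L\cap(\gamma+1)$, $\rho\in Y_\alpha$, and $\eta<\alpha$. Let $D_{\alpha,\eta}$ be the set of conditions $p'$ such that for some $\beta'<\alpha$,
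\begin{itemize}
\item $p'\in T_{\beta'}$ and $\rho\in Y_{(\beta')^*}\cap j(\beta')$, and
\item $p'\rest\rho$ decides $p'(\rho)$ to be some $v\in N$ with $\ell(v)>\eta$.
\end{itemize}
This set is $\alpha$-local. To see that it is dense in $\bR_\alpha$, note that $\rho\in Y_{(\beta')^*}\cap j(\beta')$ and $\eta<\beta'$ for all large enough $\beta'<\alpha$. Extend a given condition into such a $T_{\beta'}$ by Claim \ref{claim_amalgam}, and then extend it inside $T_{\beta'}$ by elementarity. So $D_{\alpha,\eta}$ is an $\alpha$-task. For $p'\in D_{\alpha,\eta}$, the value $v$ lies in $Y_\alpha$, so $\ell(v)<\alpha\le\sigma$. Moreover, for each $i<2$, $p'$ has an extension in the same $T_{\beta'}$, with the same restriction to $\rho$, whose value at $\rho$ is $v$ followed by the pair $(i,0)$.

Work in $N[\Gamma]$. List the tasks of (G2) as $D_0,D_1,\dots$, and let $\langle\eta_n:n<\omega\rangle$ be cofinal in $\sigma$. For $e\in2^{<\omega}$ we choose $p_e\in\bigcup_{\beta'<\sigma}T_{\beta'}$ with $p_e\rest\rho\in\Gamma$, and $v_e\in\bU$. Let $p_\emptyset=p$ and let $v_\emptyset$ be trivial. Given $p_e$ with $|e|=n$, first use $(*)$ to extend it so as to settle $D_n$. Next use Claim \ref{claim_meet} to extend it into $D_{\alpha,\eta_n}$, for a large enough $\alpha\in L\cap(\gamma+1)$. Both steps keep the restriction to $\rho$ in $\Gamma$. Finally let $p_{e^\frown0}$ and $p_{e^\frown1}$ be the two extensions just described, and let $v_{e^\frown0}$ and $v_{e^\frown1}$ be their values at $\rho$.

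The family of the $v_e$ belongs to $N$, and their first components form a $\sigma$-scheme. Let $c$ be the function used to define $\bU$. By the choice of $F$ and elementarity, there is $x\in2^\omega\cap N$ such that $u=\bigcup_nv_{x\rest n}=(t,s)$ satisfies $j(F)(t)=c(\sigma)$. So (U1) holds at $\sigma$, and (U2) makes no demand there because $\sigma\notin j(S)$. Hence $u\in\bU$.

Every $\Gamma'$ as above contains all the conditions $p_{x\rest n}\rest(\rho+1)$. So it contains $p\rest(\rho+1)$ and satisfies (G2). It satisfies (G1) as in Case 1, since $p_{x\rest1}\in T_{\beta'}$ for some $\beta'$ with $\rho<j(\beta')$. This completes the proof of (a).

\medskip
To prove (b), note that $T_\gamma\ne\emptyset$ by Claim \ref{claim_amalgam}, which now applies to $\gamma$. So in an extension of $V[h]$ there is a $\gamma$-good $\Gamma\subseteq\bQ_{j(\gamma)}$, and $j$ lifts to $j:V[g][G_\gamma]\to N[\Gamma]$. Let $f\in V[g][G_\gamma]$ be an $\omega$-sequence of ordinals. Then $j(f)=j\circ f$. This sequence belongs to $V[h]$, and hence to $N$. By elementarity, $f\in V[g]$. Every condition of $\bC_\kappa*\bP_\gamma$ belongs to $g*G_\gamma$ for some $h$, so (b) is forced.
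\end{proof}

\section{Saturation}\label{sec_saturation}

Let $\bP=\bP_\lambda$ and $\bQ=j(\bP)$. By Lemma \ref{lem_absorb}, $\bP$ is $\lambda$-c.c.\ in $V[g]$. Since $j[\lambda]$ is cofinal in $j(\lambda)$, we have $\bQ=\bigcup_{\gamma<\lambda}\bQ_{j(\gamma)}$. In $V[h]$, let
\[\bR=\bigcup_{\gamma<\lambda}T_\gamma,\]
ordered as in $\bQ$. By Claim \ref{claim_amalgam}, every member of $\bR$ has extensions in $T_\gamma$ for all large enough $\gamma$.

\begin{lemma}\label{lem_ccc}
In $V[h]$, $\bR$ has the countable chain condition.
\end{lemma}

\begin{proof}
Let $Z\subseteq\bR$ be a maximal antichain, with name $\dot Z$. For each name $\tau\in H$ and each $\beta<\lambda$, choose in $V$ a maximal antichain of $\bC_\lambda$ deciding whether $\tau\in\dot Z\cap\dot T_\beta$. Each of these has size ${<}\lambda$. So for club many $\alpha$, those chosen for $\tau\in H_\alpha$ and $\beta<\alpha$ are contained in $V_\alpha$. If such an $\alpha$ is in $L$, then $Z\cap\bR_\alpha$ is $\alpha$-local.

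Each $T_\beta$ is countable, and $L$ remains stationary in $V[h]$. So we can choose such an $\alpha\in L$ for which, in addition,
\[D=\{q\in\bR_\alpha:q\le z\text{ for some }z\in Z\cap\bR_\alpha\}\]
is dense in $\bR_\alpha$. Then $D$ is an $\alpha$-task.

Let $q\in\bR$, and extend it so that $q\in T_\gamma$ for some $\gamma\ge\alpha$. Then $q$ forces that the generic filter meets $D$. Since $D\in Y_{\gamma^*}$, there is an extension of $q$ in $T_\gamma$ which is below a member of $D$. Thus $Z\cap\bR_\alpha$ is predense in $\bR$. So it equals $Z$, and $Z$ is countable.
\end{proof}

\begin{lemma}\label{lem_lift}
Suppose $K\subseteq\bR$ is generic over $V[h]$, and let $\hat G$ be its upward closure in $\bQ$. Then $\hat G$ is $\bQ$-generic over $N$ and $j[G]\subseteq\hat G$.
\end{lemma}

\begin{proof}
Let $Z\in N$ be a maximal antichain of $\bQ$. Since $\bQ$ is $j(\lambda)$-c.c.\ in $N$, for all large enough $\gamma$ we have $Z\subseteq\bQ_{j(\gamma)}$ and $Z\in Y_{\gamma^*}$. Any $q\in\bR$ can be extended into such a $T_\gamma$, and then inside $T_\gamma$ to a condition below a member of $Z$. So $\hat G$ meets $Z$.

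If $d\in G$, then $d\in G_\gamma$ for all large enough $\gamma$. For these $\gamma$, every member of $T_\gamma$ is below $j(d)$, by (G1) and separativity. So $j(d)\in\hat G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The model is $V[g][G]$. By the $\lambda$-c.c., each countable sequence of ordinals and each subset of $\kappa$ in this model is added by some $\bP_\gamma$ with $\gamma<\lambda$. So by Lemma \ref{lem_main}(b), $\kappa=\omega_1$ and $\CH$ holds. The iterands collapse all cardinals strictly between $\kappa$ and $\lambda$, so $\lambda=\omega_2$. Counting nice names gives $\GCH$.

Every $c:\kappa\to\kappa$ is $c_\gamma$ for some $\gamma$, and the first component of the generic object at stage $\gamma$ witnesses (2).

For (1), consider the forcing $(\bC_\lambda/(g*G))*\dot\bR$ over $V[g][G]$. It is $\lambda$-c.c., because it is a quotient of $\bC_\lambda*\dot\bR$, which is $\lambda$-c.c.\ in $V$ by Lemma \ref{lem_ccc}. By Lemma \ref{lem_lift}, it adds an elementary embedding $j:V[g][G]\to N[\hat G]$ with critical point $\kappa$. In $V[g][G]$, let
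\[I=\{A\subseteq\kappa:\text{it is forced that }\kappa\notin j(A)\}.\]
This is a proper normal ideal. It is saturated, since conditions forcing $\kappa\in j(A)$ and $\kappa\in j(B)$ are incompatible whenever $A\cap B\in I$. As $\kappa\in j(S)$, we have $\NS\rest S\subseteq I$, and in particular $S$ is stationary.

It remains to show $I\subseteq\NS\rest S$. Let $A\in I$, and choose a candidate $(\alpha,\beta,\dot A)$ such that $\dot A$ has the value $A$. Suppose that the candidate is not null. Then some $a\in\bC_\alpha/(g*G_\alpha)$ forces \eqref{eq_positive}. By Lemma \ref{lem_absorb}(3), $a\in\bC_\lambda/(g*G)$. Forcing below $a$, and then below a witness $q$ to \eqref{eq_positive}, we get $\kappa\in j(A)$. This contradicts $A\in I$. So the candidate is null, and $A=A_\gamma$ for the stage $\gamma$ at which it is used. The generic object at that stage gives a club disjoint from $A\cap S$.
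\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_wd}]
The preceding argument uses $\GCH$ only at cardinals ${\ge}\lambda$. This can be forced without adding subsets of $\lambda$, and such forcing preserves the tower of Fact \ref{fact_tower}. So we may work in the model of Theorem \ref{thm_main}.

Let $F'(t)=\min(F(t),1)$. Given $c:\omega_1\to2$, apply clause (2) to $1-c$. We obtain $t$ such that $F'(t\rest\delta)\ne c(\delta)$ for all limit $\delta\notin S$. So $\omega_1\setminus S$ is small.

By $\CH$ and \cite{DS}, $\WD$ is a proper normal ideal. Take a maximal family of small stationary subsets of $S$ with pairwise nonstationary intersections. By clause (1) it has size at most $\omega_1$, so its diagonal union $B$ is small. By maximality, no stationary subset of $S\setminus B$ is small. Hence $\WD=\NS\rest(S\setminus B)$, and this ideal is saturated.
\end{proof}

\section{Other cardinals and rigidity}\label{sec_questions}

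The weak diamond ideal is defined in the same way on every successor cardinal. Theorem \ref{thm_wd} treats the only case left open by $\GCH$.

\begin{observation}
If $\mu$ is an uncountable cardinal and $2^\mu=\mu^+$, then the weak diamond ideal on $\mu^+$ is not $\mu^{++}$-saturated.
\end{observation}

\begin{proof}
By \cite{Sh922}, $\diamondsuit_{\mu^+}$ holds. So there is a sequence $\langle(a_\alpha,b_\alpha):\alpha<\mu^+\rangle$ which guesses every pair of subsets of $\mu^+$ stationarily often. For $A\subseteq\mu^+$, let $S_A=\{\alpha:a_\alpha=A\cap\alpha\}$. These sets have pairwise bounded intersections. The second coordinates witness $\diamondsuit(S_A)$, so no $S_A$ is small.
\end{proof}

Large cardinals are needed for Theorem \ref{thm_wd}, since a saturated ideal on $\omega_1$ yields an inner model with a Woodin cardinal \cite{JS}. We do not know whether one Woodin cardinal suffices.

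The splitting of $\omega_1$ enters the proof of Lemma \ref{lem_main} at exactly two points. In Case 2 we use $\kappa\in j(S)$ to avoid a demand from (U1), and in Case 3 we use $\sigma\notin j(S)$ to avoid a demand from (U2). The second point is what prevents us from saturating $\NS$ on all of $\omega_1$. By Woodin's theorem, no argument can remove it while preserving a measurable cardinal.

We have made no attempt to control the automorphisms of the quotient algebra. A positive answer to the following question would give a canonical example of the ideals sought in \cite{CE}.

\begin{question}
Is it consistent with $\GCH$ that $\WD$ is both saturated and rigid?
\end{question}

\end{document}
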